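\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\lp}{\mathsf{LP}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}

\title{An EPTAS for Matching Queues with Arbitrary Abandonment Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an efficient polynomial time approximation scheme (EPTAS) for a class of continuous-time control problems in which a constant number of servers draw on arbitrarily many queues, each with its own abandonment rate. The benchmark is the optimal online policy. This yields the first approximation schemes for the following dynamic matching problems.
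\begin{enumerate}
\item \emph{Stationary matching with few customer types.} Suppliers of $n$ types arrive as Poisson processes, wait, and abandon at type-dependent rates. Customers of $m$ types must be matched on arrival, and every pair of types has its own reward. For fixed $m$ and arbitrary $n$, we obtain a $1-\ep$ fraction of the optimal long-run reward. To our knowledge, the best previous ratio was $1-1/e+\delta_0$ for a small constant $\delta_0$ \cite{aaps}.
\item \emph{Euclidean matching queues.} Arbitrarily many supplier and customer types are located in $\mathbb R^d$, and a match costs the distance between them. For fixed $d$ and any attainable target for cost and throughput, we meet the cost target and a $1-\ep$ fraction of the throughput target. The scheme of AmaniHamedani, Aouad and Saberi \cite{aas} for this problem requires all suppliers to have the same abandonment rate. We remove that assumption.
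\end{enumerate}
\end{abstract}

\section{Introduction}

Consider a market in which suppliers (drivers, patients or perishable goods) arrive over time and wait to be used. Some are valuable and some are not, and some will wait far longer than others. There are a few outlets for them, which we call servers. A typical server is a stream of customers of one type. At every moment we decide which supplier is on offer at each server. We want to maximize the reward per unit of time.

Formally, an \emph{offer system} has $n$ supplier types, $m$ servers, and a set of edges between types and servers. Suppliers of type $i$ arrive as a Poisson process of rate $\lambda_i>0$, and each abandons at rate $\mu_i>0$. An edge $(i,j)$ has a removal rate $\nu_{ij}\ge0$ and a reward rate $a_{ij}\ge0$. All data are rational numbers written in binary. At any time, server $j$ gives \emph{attention} $x_{uj}\ge0$ to each waiting supplier $u$ whose type is adjacent to $j$, subject to $\sum_u x_{uj}\le1$. A supplier $u$ of type $i$ then
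\begin{equation}\label{eq:model}
\text{leaves at rate }\ \mu_i+\sum_j x_{uj}\nu_{ij}
\qquad\text{and earns reward at rate }\ \sum_j x_{uj}a_{ij}.
\end{equation}
The system starts empty. A \emph{policy} chooses the attention from the past arrivals and departures and from private randomness, which may include Poisson clocks. Its \emph{value} is
\[
\liminf_{t\to\infty}\ \frac1t\,\bE[\text{reward earned in }[0,t]].
\]
We write $\opt$ for the supremum of the values of all policies.

This is a Markov decision process whose state is the vector of $n$ queue lengths. It has exponentially many states even if every queue is cut off at length one. We therefore look for near-optimal policies that can be computed in polynomial time.

\subsection{Our Results}

Our main result makes no assumption on the number of types or on the rates.

\begin{thm}\label{thm:main}
There are a computable function $f$ and a deterministic algorithm that, given an offer system $\cI$ with $m$ servers and $\ep>0$, finds a randomized policy of value at least $(1-\ep)\opt$ in time $f(m,\ep)\cdot|\cI|^{O(1)}$.
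\end{thm}

The exponent is an absolute constant. The function $f$ grows extremely fast, and we do not try to optimize it.

\medskip\noindent\textbf{Our Approach:}
The obstacle is that the abandonment rates may occupy as many as $n$ different time scales. The scales cannot be treated independently. Patient suppliers form a slowly changing environment for impatient ones, and impatient suppliers determine how much attention is left for patient ones.

We first reduce to systems whose total load is bounded by a constant. We then sort the types by abandonment rate and cut the list into a constant number of well-separated \emph{blocks}. A block is either \emph{narrow}, meaning that its rates are within a constant factor of each other, or \emph{light}, meaning that its load is tiny. Each block is summarized by a \emph{signature} of constant size. Grouping many unlikely events into a block and describing it by an additive signature is a technique from finite-horizon stochastic optimization \cite{bgk,ly,flx}.

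A light block may still contain unboundedly many time scales. The main observation is that these scales disappear if the flow balance equation of each type is divided by its own abandonment rate before the equations are added up (Lemma~\ref{lem:drift}). This leads to one linear program of constant size, which every policy nearly satisfies. The same lemma shows that the policy read off from the LP nearly attains the LP value. One difficulty remains, caused by suppliers in light blocks that can be removed much faster than they abandon. The LP treats them as a fluid that is always available. We realize this by taking the fluid of each block from slower blocks.

\subsection{Applications}\label{sec:app}

\subsubsection{Stationary Matching with Few Customer Types}

In \emph{stationary bipartite matching} \cite{collina,as,kssw}, suppliers arrive and abandon as above. Customers of type $j\in[m]$ arrive as a Poisson process of rate $\gamma_j$. An arriving customer is either matched at once to a waiting supplier or lost. A match between types $i$ and $j$ earns $r_{ij}\ge0$, and the objective is the long-run average reward.

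Aouad and Sar{\i}ta\c{c} \cite{as} gave a $(1-1/e)$-approximation of the optimal online policy. AmaniHamedani, Aouad, Pollner and Saberi \cite{aaps} improved the ratio by a small constant. Patel and Wajc \cite{pw} asked which classes of inputs admit approximation schemes. AmaniHamedani, Aouad and Saberi \cite{aas} gave an FPTAS when the number of \emph{supplier} types is constant and all of them abandon at the same rate. In that case the state has constant dimension. We settle the complementary case, in which the number of \emph{customer} types is constant and the dimension of the state is unbounded.

\begin{thm}\label{thm:matching}
For every fixed number of customer types, stationary bipartite matching has an EPTAS with respect to the optimal online policy. The number of supplier types, the rates and the rewards are arbitrary.
\end{thm}

Indeed, a policy may as well decide in advance how it would answer a customer of each type. Let $x_{uj}$ be the probability that it would match a customer of type $j$ to supplier $u$. The problem is then the offer system with
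\[
\nu_{ij}=\gamma_j,\qquad a_{ij}=\gamma_jr_{ij},
\]
and Theorem~\ref{thm:main} applies. It also applies when each customer receives one offer and accepts it with a probability $p_{ij}$: multiply $\nu_{ij}$ and $a_{ij}$ by $p_{ij}$.

\subsubsection{Euclidean Matching Queues}

Now suppose that each supplier type and each customer type has a location in $\mathbb R^d$. Both sides may have arbitrarily many types, and several types may share a location. A match costs the distance between the two locations. The \emph{cost} of a policy is the upper limit of its expected cost per unit of time. Its \emph{throughput} is the lower limit of its expected number of matches per unit of time. A target $(c^*,\theta^*)$ is \emph{attainable} if some policy has cost at most $c^*$ and throughput at least $\theta^*$.

This model of ride-hailing was studied in \cite{aas}, where a bi-criteria EPTAS is given for a common abandonment rate. That algorithm merges nearby suppliers into a constant number of queues per cell. Suppliers with very different abandonment rates cannot be merged in this way, even if they are at the same point. With Theorem~\ref{thm:matching}, only the customers have to be merged.

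\begin{thm}\label{thm:euclid}
Given an instance $\cI$ in $\mathbb R^d$ with arbitrary abandonment rates, an attainable target $(c^*,\theta^*)$ and $\ep>0$, one can find a policy with cost at most $c^*$ and throughput at least $(1-\ep)\theta^*$ in time $f'(d,\ep)\cdot|\cI|^{O(1)}$, where $f'$ is computable.
\end{thm}

The proof is in Section~\ref{sec:euclid}.

\subsection{Related Work}

Dynamic matching with type-dependent arrival and departure rates was studied by Collina et al.\ \cite{collina} and by Aouad and Sar{\i}ta\c{c} \cite{as}. Kessel et al.\ \cite{kssw} treat it as a stationary prophet inequality, and Patel and Wajc \cite{pw} consider combinatorial versions. Recent work covers static priority policies \cite{anns}, longest-queue policies in high-volume markets \cite{hwx}, and NP-hardness \cite{yv}. Segev \cite{segev} gives a quasi-polynomial time scheme for serving a fixed set of stochastically departing customers, with no arrivals. For multiclass single-server queues with abandonment, see the structural results of Down et al.\ \cite{dkl} and the heuristics of James et al.\ \cite{jgl}.

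The closest work is \cite{aas}. Its LP records the lengths of short queues and uses only average rates for long ones, and our distinction between discrete and fluid types is similar. The cell decomposition in Section~\ref{sec:euclid} also follows that paper. We use several other known tools: comparison with independent queues \cite{as,aaps}, shifting \cite{hm}, linear grouping \cite{fl}, online gradient descent \cite{zinkevich}, and averaging for singularly perturbed Markov chains and decision processes \cite{af,yz}. Results on averaging usually fix the state space and the number of time scales. We need bounds that are uniform in both, so we prove them directly.

\section{Policies and Simulations}\label{sec:pre}

We allow \emph{idle rewards}: server $j$ earns at rate $b_j\ge0$ per unit of unused attention. The input has $b_j=0$. We assume that $1/\ep$ is an integer and that edges with $a_{ij}=0$ have been deleted from the input. A type can be split into several types with the same parameters by labeling its arrivals at random. All comparisons between policies below hold for the expected reward in $[0,t]$ up to $o(t)$, and hence for the values.

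\begin{fact}\label{fact:restart}
Every policy earns at most $t\cdot\opt$ in expectation during $[0,t]$.
\end{fact}
\begin{proof}
Restart the policy every $t$ time units, ignoring the suppliers that are left over.
\end{proof}

\begin{fact}\label{fact:dom}
Under any policy, the numbers of waiting suppliers are dominated by independent Poisson variables with means $\lambda_i/\mu_i$. Conversely, suppose that for each $i$ in some set of types, a supplier of type $i$ leaves at rate at most $\phi_i(t)$, where $\phi_i$ is deterministic. Then the numbers of waiting suppliers of these types at time $t$ dominate independent Poisson variables with means
\[
\lambda_i\int_0^t\exp\Big(-\int_{t-r}^t\phi_i(t')\,dt'\Big)dr.
\]
\end{fact}
\begin{proof}
For the first claim, ignore removals. For the second, give each supplier an independent clock of rate $\phi_i(t)$ and generate its departure by thinning this clock. The supplier stays at least until the first ring.
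\end{proof}

To use a policy for a system $\cI'$ in another system $\cI$, we \emph{simulate} it, that is, we let it control a virtual copy of $\cI'$. A virtual supplier is either \emph{linked} to a real supplier or is a \emph{ghost}, driven by private clocks. Unless we say otherwise, attention given to a linked supplier is passed on to the real one, and attention given to a ghost stays unused.

Suppose that a real supplier currently leaves at rate $\phi$ and its virtual partner should leave at rate $\phi'$. We copy a real departure with probability $\min\{1,\phi'/\phi\}$, and we generate further virtual departures by a private clock of rate $(\phi'-\phi)^+$. If only the virtual supplier leaves, we ignore the real one from then on. If only the real one leaves, the virtual one becomes a ghost. The virtual copy thus has exactly the law of $\cI'$. The cause of a departure has no effect on the future, so a policy that needs it can draw it with probabilities proportional to the rates in \eqref{eq:model}.

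\section{Reduction to Bounded Systems}\label{sec:bounded}

\begin{defn}
A system is \emph{$(L,H)$-bounded} if all $a_{ij}$ and $b_j$ lie in $[0,1]$, and each type has a \emph{base rate} $\beta_i\ge\mu_i$ such that
\[
\sum_i\lambda_i/\beta_i\le L,\qquad\text{and}\qquad
\mu_i+\nu_{ij}\ge\beta_i,\quad \nu_{ij}\le H\beta_i\quad\text{for every edge }(i,j).
\]
We call $\rho_i=\lambda_i/\beta_i$ the \emph{mass} of type $i$.
\end{defn}

\begin{lemma}\label{lem:reduction}
To prove Theorem~\ref{thm:main}, it suffices to find a policy of value at least $\opt-\delta$ for $(L,H)$-bounded systems with $m+1$ servers, where $L$, $H$ and $\delta>0$ depend only on $m$ and $\ep$.
\end{lemma}

\begin{proof}
Let $\cI$ be the input and let $\opt$ denote its optimum. Put
\[
C=m^2/\ep^2,\qquad L=mC,\qquad K=8L(2L+1)/\ep,\qquad H=K/\ep .
\]

\emph{Step 1: abundant suppliers become idle rewards.}
The \emph{load} of an edge is $\rho_{ij}=\lambda_i/(\mu_i+\nu_{ij})$. If the edges at server $j$ have total load at most $C$, keep them all and put $b_j=0$. Otherwise sort them by nonincreasing $a_{ij}$ and keep a prefix of load exactly $C$, splitting one type if necessary. In this case let $b_j$ be the smallest reward rate in the prefix. Delete all other edges, and all types left without edges. Call the result $\cI_1$. Then $\opt(\cI_1)\ge\opt$, because attention given to a deleted edge earns at least as much when it is unused.

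Let $A_j=\sum_i a_{ij}\rho_{ij}$, summed over the kept edges, and let $A=\sum_jA_j$. Consider the following policy for $\cI$. It marks each supplier that has a kept edge to $j$ with probability $1/(2C)$. If a marked supplier finds $j$ free on arrival, it receives the full attention of $j$ until it leaves. The server is busy with probability at most $1/2$, so the value is at least $A_j/(4C)$. Hence
\begin{equation}\label{eq:A}
A\le4L\cdot\opt\qquad\text{and}\qquad b_j\le A_j/C\le4\,\opt .
\end{equation}

We simulate a policy for $\cI_1$ of value $v$ in $\cI$ as follows. Each arriving supplier is reserved with probability $\ep$, for a uniformly random server, and a ghost takes its place in the virtual system. These choices are independent of the virtual process, so we keep a $1-\ep$ fraction of its edge rewards. Attention that the virtual server $j$ leaves unused goes to a supplier that is reserved for $j$ and has a kept edge to $j$, if one is waiting. It then earns at rate at least $b_j$. By Fact~\ref{fact:dom}, no such supplier is waiting with probability at most $e^{-\ep C/m}+o(1)\le\ep/m+o(1)$ whenever $b_j>0$. So the value is at least $(1-\ep)v-4\ep\,\opt$.

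\emph{Step 2: fast edges move to a new server.}
Let $\beta_i=\mu_i+\min_j\nu_{ij}$, where the minimum is over the edges of $i$ in $\cI_1$. Then $\sum_i\rho_i\le L$. Call an edge \emph{fast} if $\nu_{ij}>H\beta_i$. If type $i$ has fast edges, let $e_i$ be the maximum of $a_{ij}/\nu_{ij}$ over them. Replace them by one edge to a new server $0$, with $\nu_{i0}=K\beta_i$ and $a_{i0}=K\beta_ie_i$, and put $b_0=0$. Call the result $\cI_2$. Since a fast edge has $\nu_{ij}\ge\mu_i$, we have $\lambda_ie_i\le2\max_ja_{ij}\rho_{ij}$, and so $\sum_i\lambda_ie_i\le2A$.

A policy for $\cI_2$ can be simulated in $\cI_1$ at the loss of a factor $1-\ep$. Scale the attention of the old servers by $1-\ep$. Realize attention $x$ on the edge $(i,0)$ by attention $xK\beta_i/\nu_{ij}\le\ep x$ on the fast edge that defines $e_i$.

Conversely, simulate a policy for $\cI_1$ in $\cI_2$, generating removals along fast edges by private clocks. When a virtual supplier is removed in this way, its real partner joins a line at server $0$. That server always attends to a member of the line with the largest abandonment rate. In expectation, a removal along a fast edge is worth at most $e_i$, and a removal by server $0$ is worth exactly $e_i$. So we only have to count the suppliers that abandon the line.

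Sample in advance the patience interval of every supplier, from its arrival to the ring of its abandonment clock. Also sample the amount of attention it would need from server $0$, which has mean $1/(K\beta_i)$. While a supplier $u$ of type $i$ is in line, server $0$ works on $u$ or on a supplier of a type $i'$ with $\mu_{i'}\ge\mu_i$ whose patience interval meets that of $u$. The expected number of these suppliers of type $i'$ is at most $\lambda_{i'}(1/\mu_{i'}+1/\mu_i)\le2\lambda_{i'}/\mu_i$. Thus $u$ spends expected time at most $(1+2L)/(K\mu_i)$ in line, and it abandons there with probability at most $(1+2L)/K$. By \eqref{eq:A},
\[
\opt(\cI_2)\ge\opt(\cI_1)-2A(1+2L)/K\ge(1-\ep)\opt .
\]

\emph{Step 3: very valuable types get priority.}
An old edge of $\cI_2$ has $\rho_i\le(1+H)\rho_{ij}$, and a new edge has $\rho_ia_{i0}=K\lambda_ie_i$. Therefore $\sum_i\rho_i\max_ja_{ij}\le2HA$ in $\cI_2$. Put $U=2HA/\ep$, and call a type \emph{rich} if $\max_ja_{ij}>U$. The rich types have total mass at most $\ep$. Let $\cI_3$ be $\cI_2$ without them. After all rewards are divided by $U$, the system $\cI_3$ is $(L,H)$-bounded.

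For a rich type $i$, choose a nonempty set $J_i$ of adjacent servers that maximizes
\[
g_i=\frac{\sum_{j\in J_i}a_{ij}}{\mu_i+\sum_{j\in J_i}\nu_{ij}} .
\]
The reward rate of a supplier of type $i$ never exceeds $g_i$ times its departure rate, so it earns at most $g_i$ in expectation. Hence $\opt(\cI_2)\le\opt(\cI_3)+\Gamma$, where $\Gamma=\sum_{i\text{ rich}}\lambda_ig_i$.

Given a policy for $\cI_3$ of value $v$, act in $\cI_2$ as follows. Accept a rich supplier if no accepted one is waiting. Until it leaves, the servers in $J_i$ attend to it, and the simulation of $\cI_3$ continues without real attention. An accepted supplier is waiting with probability at most $\ep$, independently of the virtual process. So the value is at least $(1-\ep)(v+\Gamma)$.

Finally, take $\delta=\ep^2/(8LH)$, so that $\delta U\le\ep\,\opt$ by \eqref{eq:A}. The three steps turn a policy for $\cI_3$ of value at least $\opt(\cI_3)-\delta U$ into a policy for $\cI$ of value at least $(1-9\ep)\opt$. Rescaling $\ep$ finishes the proof.
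\end{proof}

\section{Blocks and Signatures}\label{sec:blocks}

Fix an $(L,H)$-bounded system with $M$ servers, and an accuracy $\xi\le1/2$ such that $1/\xi$ is an integer. In this section and the next, $O(\cdot)$ hides constants that depend only on $M$, $L$ and $H$. Two systems are \emph{close} if any policy for either one can be simulated in the other with a loss of $O(\xi)$ in value. We modify the system a constant number of times, each time passing to a close one.

\begin{lemma}\label{lem:worth}
Conditioned on any history, a waiting supplier of type $i$ receives expected future attention at most $1/\beta_i$ from each server, and earns expected future reward at most $M/\beta_i$. In particular, replacing types of total mass $x$ by ghosts lowers the value of a policy by at most $Mx$.
\end{lemma}
\begin{proof}
The supplier $u$ leaves at rate at least $\mu_i+x_{uj}\nu_{ij}\ge x_{uj}\beta_i$, and it leaves only once.
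\end{proof}

\subsection{Discretization}

Define the \emph{grain} of type $i$ as $\sigma_i=\mu_i/\beta_i\le1$, and the \emph{speed} of an edge as $s_{ij}=\nu_{ij}/\beta_i$. Note that $s_{ij}\ge1-\sigma_i$ and $\lambda_i/\mu_i=\rho_i/\sigma_i$. The \emph{profile} of a type lists its adjacent servers $j$ together with the pairs $(s_{ij},a_{ij})$.

\begin{lemma}\label{lem:round}
There is a close $(L,H+1)$-bounded system in which all $\mu_i$ and $\beta_i$ are integer powers of $1+\xi$, and all $s_{ij}$, $a_{ij}$ and $b_j$ are multiples of $\xi$.
\end{lemma}
\begin{proof}
Round $\mu_i$ and $\beta_i$ up to powers $\mu_i'$ and $\beta_i'$ of $1+\xi$, and round the rewards down. Round $\nu_{ij}$ up to a multiple of $\xi\beta_i'$ and add $\xi\beta_i'$. The new rate satisfies $\mu_i'+\nu_{ij}'\ge\beta_i+\xi\beta_i'\ge\beta_i'$, so the new system is bounded.

Simulate either system in the other. Rounding the rewards costs at most $M\xi$. The departure rates of a linked pair differ by at most $\xi\mu_i+4\xi\beta_i\sum_jx_{uj}$. By Lemma~\ref{lem:worth}, a virtual supplier becomes a ghost with probability at most $\xi+4M\xi$, and we then lose at most $M/\beta_i$. The total loss is $O(\xi)\sum_i\rho_i=O(\xi)$.
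\end{proof}

The number of possible profiles is now a constant $P$. Next we create a gap in the grains. Section~\ref{sec:constants} specifies a function $F$ with $0<F(\eta)<\eta$. The sequence $\xi,F(\xi),F(F(\xi)),\dots$ defines disjoint open intervals. Among the first $\lceil L/\xi\rceil$ of them, one contains the grains of types of total mass at most $\xi$. Call it $(\eta_3,\eta_1)$, so that $\eta_3=F(\eta_1)$, and delete those types. Each remaining type is either \emph{discrete}, with $\sigma_i\ge\eta_1$, or \emph{fluid}, with $\sigma_i\le\eta_3$.

\subsection{Constructing the Blocks}

Put $\kappa=\xi\eta_1/P$ and $k_0=\lceil L/\kappa\rceil$. The \emph{position} of type $i$ is the integer $\log_{1+\xi}(1/\mu_i)$.

\begin{lemma}\label{lem:blocks}
Let $g$ be a computable function on the positive integers with positive integer values. We can find an integer $R$, delete types of total mass at most $\xi$, and partition the remaining types into at most $2k_0+1$ blocks with the following properties.
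\begin{enumerate}[(P1)]
\item The blocks occupy intervals of positions that are at distance at least $g(R)$ from each other.
\item Each block is narrow or light. The intervals of the narrow blocks contain at most $R$ positions in total. Each light block has mass at most $\kappa$.
\end{enumerate}
Moreover, $R\le R_{\max}$ for a number $R_{\max}$ computable from $g$, $k_0$, $L$ and $\xi$.
\end{lemma}
\begin{proof}
Scan the positions in increasing order. Declare the current position a \emph{pivot} when the mass seen since the last pivot, including the current position, exceeds $\kappa$. There are at most $k_0$ pivots, and any interval without a pivot has mass at most $\kappa$.

Let $r_0=0$ and $r_{t+1}=r_t+g(k_0(2r_t+1))$. Let $V_t$ be the set of integers within distance $r_t$ of a pivot. Call $t$ \emph{bad} if $V_{t+1}\setminus V_t$ has mass more than $\xi$, or if the distance between some two consecutive pivots lies in $(2r_t+1,\,2r_{t+1}+1]$. At most $L/\xi+k_0$ indices are bad. Take the first index $t$ that is not bad, put $R=k_0(2r_t+1)$, and delete the types in $V_{t+1}\setminus V_t$.

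The narrow blocks are the maximal intervals of $V_t$, and the light blocks are the maximal intervals outside $V_{t+1}$. This gives (P2) and the bound on $R$. A light block is at distance more than $r_{t+1}-r_t=g(R)$ from every other block. Two neighboring narrow blocks contain consecutive pivots at distance more than $2r_t+1$, and therefore more than $2r_{t+1}+1$. This gives (P1).
\end{proof}

Discard the empty blocks and number the others $1,\dots,\bar\ell$ by increasing position, so that later blocks are slower. Let $\tau_\ell$ be the largest mean patience $1/\mu_i$ in block $\ell$, and let $G=(1+\xi)^{g(R)}$. By (P1),
\begin{equation}\label{eq:sep}
\mu_i\le\frac1{G\tau_\ell}\qquad\text{for every type $i$ in a block after }\ell .
\end{equation}

\subsection{Computing the Signatures}\label{sec:sig}

The following lemma lets us replace the fluid types in a narrow block by a few types of a fixed grain.

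\begin{lemma}\label{lem:proxy}
Suppose that two bounded systems differ only in one set of types. Suppose that the two sets have the same total mass $\rho$, and that all types in them have the same abandonment rate $\mu$, the same profile, and grain at most $\eta\le1/2$. Then any policy for one system can be simulated in the other with a loss of at most $2\sqrt{2\rho\eta}$.
\end{lemma}
\begin{proof}
All suppliers in the virtual set are ghosts. Pass the attention they receive to any waiting supplier of the real set, if there is one. Let $W$ and $W'$ be the sums of $1/\beta_i$ over the waiting suppliers of the virtual and the real set. Let $D$ be the sum of attention times speed over the virtual set, and let $S=D\cdot\one[W'=0]$. All speeds are at least $1/2$, so we lose reward at rate at most $2S$.

The drifts of $W$ and $W'$ are $\rho-\mu W-D$ and $\rho-\mu W'-D+S$. Hence $Y=W'-W$ has drift $-\mu Y+S$. Write $\langle\cdot\rangle$ for the expected average over $[0,t]$. By Fact~\ref{fact:dom}, $\bE[Y^2]$ is bounded in $t$, so $\langle S\rangle=\mu\langle Y\rangle+o(1)$.

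The jumps of $Y$ have size at most $\eta/\mu$. Their expected total size in $[0,t]$ is at most $4\rho t$, since each supplier causes at most two jumps. Also $YS\le0$. The drift of $Y^2$ therefore gives
\[
2\mu\langle Y^2\rangle\le4\rho\eta/\mu+o(1).
\]
It follows that $\langle S\rangle\le\mu\langle Y^2\rangle^{1/2}+o(1)\le\sqrt{2\rho\eta}+o(1)$.
\end{proof}

We group the types of each block as follows.
\begin{itemize}
\item In a narrow block, a \emph{kind} consists of the discrete types with a given position, grain and profile, or of the fluid types with a given position and profile.
\item In a light block, a \emph{kind} consists of the discrete types with a given grain and profile. A \emph{stream} consists of the fluid types with a given profile. Positions are ignored in both cases.
\end{itemize}
The total number of kinds and streams is at most a number $N$ that is computable from $P$, $k_0$, $R$, $\xi$ and $\eta_1$. Let $\eta_2$ be the largest power of $1+\xi$ below $\min\{\eta_1,\xi^2/N\}$. We will have $\eta_3\le\eta_2$. We make three more changes.

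\begin{enumerate}
\item Replace each fluid kind of a narrow block by one type of grain $\eta_2$ with the same position, profile and mass. By Lemma~\ref{lem:proxy} and the Cauchy--Schwarz inequality, this costs $O(\sqrt{NL\eta_2})=O(\xi)$.
\item Round the mass of each kind and stream down to a multiple of $\zeta=\xi/N$ by thinning its arrivals, and drop those of mass zero. By Lemma~\ref{lem:worth}, this costs $O(\xi)$.
\item Give block $\ell$ a capacity $B_\ell$, equal to $1$ if the block is light and to $\lceil1/(\xi\eta_2)\rceil$ if it is narrow. A supplier that finds its block full is turned away. Suppliers of streams are not counted and are never turned away. By Fact~\ref{fact:dom} and Markov's inequality, a light block is full with probability at most $\kappa/\eta_1\le\xi$, and a narrow block with probability at most $L\xi$. By Lemma~\ref{lem:worth}, replacing the rejected suppliers by ghosts costs $O(\xi)$.
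\end{enumerate}
We call the result the \emph{block system}. It is close to the system with which this section began.

Each kind or stream $k$ has a mass $\rho_k$, speeds $s_{kj}$ and reward rates $a_{kj}$. Each kind also has a grain $\sigma_k\ge\eta_2$. The \emph{weight} of a kind $k$ in block $\ell$ is $w_k=\tau_\ell\mu_k$ if the block is narrow, and $w_k=1$ if it is light. In the first case $\mu_k$ is the common abandonment rate of the kind, and $w_k\in\{1,1+\xi,\dots,(1+\xi)^{R-1}\}$. The \emph{signature} of a block consists of its capacity and these data for all its kinds and streams.

Once $M,L,H,\xi,\eta_1$ and $R$ are fixed, only finitely many lists of signatures and idle rewards are possible. We write $\Lambda$ for a bound that is computable from these six parameters and may change from line to line. Any quantity computed from the signatures and the idle rewards has such a bound. \emph{The bounds $\Lambda$ do not depend on $G$ or on $\eta_3$.}

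\section{A Linear Program on the Blocks}\label{sec:lp}

A \emph{state} $q=(q_1,\dots,q_{\bar\ell})$ records, block by block, the number $q(k)$ of waiting suppliers of each kind $k$. It says nothing about the streams, or about the exact type of the supplier in a light block. We write $q_{\ge\ell}$ and $q_{>\ell}$ for the corresponding suffixes of $q$.

An \emph{action} $\alpha$ in state $q$ leaves each server idle, or assigns it to an adjacent stream or to an adjacent kind with $q(k)>0$. Let $a(\alpha)$ be its reward rate, including idle rewards. For a kind or stream $k$, let $D_k(\alpha)=\sum_{j:\alpha(j)=k}s_{kj}$. Rates and rewards are linear in the attention, so we regard the attention at any moment as a probability distribution over actions.

For each block define an operator that acts on the coordinate $q_\ell$:
\begin{align*}
\cA_\ell^\alpha h(q)=\sum_{\text{kinds $k$ of block }\ell}w_k\Big[&\frac{\rho_k}{\sigma_k}\,\one[\text{block $\ell$ is not full}]\,\big(h(q+\mathbf e_k)-h(q)\big)\\
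&+\Big(q(k)+\frac{D_k(\alpha)}{\sigma_k}\Big)\big(h(q-\mathbf e_k)-h(q)\big)\Big].
\end{align*}
Here $\mathbf e_k$ is a unit vector, and terms with coefficient zero are omitted. The variables of our LP form a probability distribution $y$ on the pairs $(q,\alpha)$:
\begin{align}
\text{maximize}\quad&\sum_{q,\alpha}y(q,\alpha)\,a(\alpha)\notag\\
\text{subject to}\quad&\sum_{q,\alpha}y(q,\alpha)\,\cA_\ell^\alpha h(q)=0
&&\text{for all $\ell$ and all $h=\one[q_{\ge\ell}=z]$,}\label{eq:B}\\
&\sum_{q,\alpha:\ q_{>\ell}=z}y(q,\alpha)\big(D_k(\alpha)-\rho_k\big)\le0
&&\text{for all $\ell$, $z$ and streams $k$ of block $\ell$.}\label{eq:S}
\end{align}
The LP depends only on the signatures and the idle rewards. It is feasible: take the idle action together with the product of the stationary distributions of the operators $\cA_\ell^{\text{idle}}$. Let $\lp$ be its optimal value.

\subsection{The LP Bounds Every Policy}

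\begin{lemma}\label{lem:drift}
Let $h$ be a function of $q_{\ge\ell}$ with $|h|\le1$. Under any policy for the block system, let $q(t)$ be the state at time $t$, and let $\cA_\ell^th$ be the average of $\cA_\ell^\alpha h(q(t))$ over the action at time $t$. Then for all $t_0,r\ge0$,
\[
\bE\Big|\int_{t_0}^{t_0+r}\cA_\ell^th\,dt\Big|\le\Lambda\big(\tau_\ell+\sqrt{r\tau_\ell}+r/G\big).
\]
\end{lemma}
\begin{proof}
We define a process $\Psi$ whose drift, counting only the arrivals and departures in block $\ell$, is exactly $\cA_\ell^th$. Recall that $\lambda_i=\mu_i\rho_i/\sigma_i$ and $\nu_{ij}=\mu_is_{ij}/\sigma_i$.

If block $\ell$ is narrow, then $\cA_\ell^\alpha$ is $\tau_\ell$ times its true generator, and we take $\Psi=\tau_\ell h(q)$.

Suppose that block $\ell$ is light. Write $\varnothing$ for its empty state, and suppress the argument $q_{>\ell}$ of $h$. Put $\Psi=0$ when the block is empty, and
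\[
\Psi=\frac{h(k)-h(\varnothing)}{\mu_i}\qquad\text{when it holds a supplier of type $i$ and kind $k$.}
\]
In the empty state, arrivals contribute
\[
\sum_k\sum_{i\in k}\lambda_i\,\frac{h(k)-h(\varnothing)}{\mu_i}=\sum_k\frac{\rho_k}{\sigma_k}\big(h(k)-h(\varnothing)\big)
\]
to the drift. A waiting supplier of type $i$ leaves at rate $\mu_i(1+D_k(\alpha)/\sigma_k)$, which contributes $(1+D_k(\alpha)/\sigma_k)(h(\varnothing)-h(k))$. Both expressions equal $\cA_\ell^\alpha h$.

For both sorts of block, $|\Psi|\le2\tau_\ell$. Moreover, the sum of rate times squared jump of $\Psi$ over the events of block $\ell$ is at most $\Lambda\tau_\ell$. For a narrow block this holds because the total rate is at most $\Lambda/\tau_\ell$. For a light block the sum is at most $4\sum_i\lambda_i/\mu_i^2\le4L\tau_\ell/\eta_1$ in the empty state, and at most $\Lambda/\mu_i$ otherwise.

Earlier blocks do not affect $\Psi$. By \eqref{eq:sep}, the suffix $q_{>\ell}$ changes at rate at most $\Lambda/(G\tau_\ell)$. These changes add at most $\Lambda/G$ in absolute value to the drift of $\Psi$, and at most $\Lambda\tau_\ell$ to the sum of rate times squared jump. Thus the integral in the lemma equals the increment of $\Psi$, minus a martingale increment of variance at most $\Lambda r\tau_\ell$, up to an error of $\Lambda r/G$.
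\end{proof}

\begin{lemma}\label{lem:upper}
Every policy for the block system has value at most $\lp+\Lambda/G$.
\end{lemma}
\begin{proof}
Let $y$ be a limit point, as $r\to\infty$, of the expected fractions of time in $[0,r]$ spent on the pairs $(q,\alpha)$. The value of the policy is at most the objective at $y$. By Lemma~\ref{lem:drift}, $y$ satisfies each equation \eqref{eq:B} up to $\Lambda/G$.

Consider a stream $k$ of block $\ell$, and let $W$ be the sum of $1/\beta_i$ over its waiting suppliers. The drift of $W$ is at most $\rho_k-D_k(\alpha)$, and $\bE[W]\le\rho_k\tau_\ell$ by Fact~\ref{fact:dom}. So the drift of $W\cdot\one[q_{>\ell}=z]$ is at most
\[
\big(\rho_k-D_k(\alpha)\big)\one[q_{>\ell}=z]+\frac{\Lambda W}{G\tau_\ell}.
\]
This process is nonnegative and starts at zero, so its expected average drift is nonnegative. Hence $y$ satisfies \eqref{eq:S} up to $\Lambda/G$.

Fix an optimal dual solution of the LP. Its $\ell_1$-norm is at most $\Lambda$. Weak duality, applied with the errors above, bounds the objective at $y$ by $\lp+\Lambda/G$.
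\end{proof}

\subsection{Finding a Nearly Optimal Policy}

Compute an optimal solution $y$ of the LP, and let $p(q)=\sum_\alpha y(q,\alpha)$.

We first check that $p(q)>0$ for all $q$. Fix a value $z$ of $q_{>\ell}$ that has positive probability. Define a generator on the states of block $\ell$ by averaging the rates of $\cA_\ell^\alpha$ over $y$, conditioned on $q_{\ge\ell}=(q_\ell,z)$. Use the idle action where this event has probability zero. By \eqref{eq:B}, the conditional law of $q_\ell$ given $z$ is stationary for this generator. The generator is irreducible, because arrivals and abandonments occur under every action. So the conditional law is positive everywhere, and the claim follows by downward induction on $\ell$.

Our \emph{plan} is to use the action distribution $y(q,\cdot)/p(q)$ in state $q$. For the moment, pretend that attention assigned to a stream always finds a supplier. The suppliers of the kinds evolve on their own, whatever happens in the streams. Let $\bar a(q)$, $\bar D_k(q)$ and $\bar\cA_\ell h(q)$ denote averages over the planned action. For a function $\varphi$ of the state, let $E_\ell\varphi$ be its conditional expectation under $p$ given $q_{>\ell}$. Then $E_0\varphi=\varphi$ and $E_{\bar\ell}\,\bar a=\lp$. Constraint \eqref{eq:S} says that $E_\ell\bar D_k\le\rho_k$ for each stream $k$ of block $\ell$.

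\begin{lemma}\label{lem:average}
Let $\varphi$ be $\bar a$ or one of the functions $\bar D_k$. Under the plan, for all $\ell$ and all $t_0,r\ge0$,
\[
\bE\Big|\int_{t_0}^{t_0+r}(\varphi-E_\ell\varphi)(q(t))\,dt\Big|\le\Lambda\big(\tau_\ell+\sqrt{r\tau_\ell}+r/G\big).
\]
\end{lemma}
\begin{proof}
We show by induction on $\ell$ that every function $\varphi$ has a representation
\begin{equation}\label{eq:poisson}
\varphi-E_\ell\varphi=\sum_{\ell'\le\ell}\bar\cA_{\ell'}h_{\ell'},
\end{equation}
where $h_{\ell'}$ depends only on $q_{\ge\ell'}$. This is trivial for $\ell=0$.

For $\ell\ge1$, the function $E_{\ell-1}\varphi-E_\ell\varphi$ depends only on $q_{\ge\ell}$. For each value of $q_{>\ell}$, it has mean zero under the stationary law of the irreducible generator defined above, so it lies in the range of that generator. In other words, there is a function $h_\ell$ of $q_{\ge\ell}$ with $E_{\ell-1}\bar\cA_\ell h_\ell=E_{\ell-1}\varphi-E_\ell\varphi$. The function $\psi=\varphi-\bar\cA_\ell h_\ell$ then satisfies $E_{\ell-1}\psi=E_\ell\varphi$. The induction hypothesis for $\psi$ gives \eqref{eq:poisson}.

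For the functions $\varphi$ in the statement, the $h_{\ell'}$ are computed from the signatures and the idle rewards, so they are bounded by $\Lambda$. Apply Lemma~\ref{lem:drift} to each term of \eqref{eq:poisson}, and use $\tau_{\ell'}\le\tau_\ell$.
\end{proof}

Taking $\varphi=\bar a$, $\ell=\bar\ell$ and $r\to\infty$ shows that the planned reward per unit of time is at least $\lp-\Lambda/G$. It remains to find suppliers for the streams.

A stream of block $\ell$ obeys its budget $\rho_k$ only over periods much longer than $\tau_\ell$, and its own suppliers do not wait that long. We therefore give it suppliers from later blocks. For each profile that occurs in a stream, lay the streams of this profile on a line in the order of their blocks, as consecutive intervals whose lengths are their masses. Subdivide each interval among the types of the stream. At the end append a ghost type with this profile, mass $\kappa$, grain $\eta_3$ and abandonment rate $1/(G\tau_{\bar\ell})$.

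The \emph{pool} of a stream is its interval shifted to the right by $\kappa$, with types split where necessary. The pools are disjoint. The pool of a stream $k$ of block $\ell$ has mass $\rho_k$. Since $\rho_k\le\kappa$, it contains only types from later blocks and the ghost type. So all its types have $\mu_i\le1/(G\tau_\ell)$ and $\sigma_i\le\eta_3$. By Lemma~\ref{lem:worth}, the ghost types account for reward at most $MP\kappa=O(\xi)$, and we may treat them as real.

Let $Z(t)$ be the sum of the grains of the suppliers waiting in the pool of $k$, and let $Z_0=\xi\rho_k$. Of the attention that the plan assigns to $k$, a waiting supplier of type $i$ receives the fraction $\sigma_i/\max\{Z(t),Z_0\}$. The remaining fraction $(1-Z(t)/Z_0)^+$ is wasted.

\begin{lemma}\label{lem:pool}
We have $(1-Z(t)/Z_0)^+\le\xi+X(t)$ for a random variable $X(t)\ge0$ with
\[
\limsup_{t\to\infty}\bE[X(t)]\le\frac{\Lambda}{\xi^2\zeta\sqrt G}+\frac1\xi\sqrt{\frac{\eta_3}{\zeta}} .
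\]
\end{lemma}
\begin{proof}
Condition on the whole path of the state, which is not influenced by the pool. Write $D(t)=\bar D_k(q(t))$ and $I(r)=\int_{t-r}^tD(t')\,dt'$. Since $\nu_{ij}\sigma_i=s_{ij}\mu_i$, a supplier of type $i$ in the pool leaves at rate at most $\mu_i(1+D(t)/Z_0)$. By Fact~\ref{fact:dom}, we may couple $Z(t)\ge Z'$, where $Z'$ is a sum of independent Poisson variables weighted by the grains. Since $\lambda_i\sigma_i=\rho_i\mu_i$, the conditional mean of $Z'$ is
\[
z=\sum_i\rho_i\int_0^t\mu_i\exp\big(-\mu_ir-\mu_iI(r)/Z_0\big)\,dr\le\rho_k .
\]
Its conditional variance is at most $\eta_3z$, so $\bE|Z'-z|\le\sqrt{\eta_3\rho_k}$.

Next, $\rho_k/Z_0=1/\xi$ gives
\[
\exp\big(-\mu_ir-\mu_iI(r)/Z_0\big)\ge e^{-\mu_ir(1+1/\xi)}-e^{-\mu_ir}\,\frac{\mu_i\,(I(r)-\rho_kr)^+}{Z_0}.
\]
The first term contributes $Z_0/(1+\xi)-o(1)$ to $z$. Let $Y\ge0$ be the amount subtracted by the second term. By Lemma~\ref{lem:average} and $E_\ell\bar D_k\le\rho_k$, we have $\bE(I(r)-\rho_kr)^+\le\Lambda(\tau_\ell+\sqrt{r\tau_\ell}+r/G)$. Integrating and using $\mu_i\tau_\ell\le1/G$, we get
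\[
\bE[Y]\le\frac\Lambda{Z_0}\sum_i\rho_i\big(\mu_i\tau_\ell+\sqrt{\mu_i\tau_\ell}+1/G\big)\le\frac{3\Lambda}{\xi\sqrt G}.
\]
Altogether $Z(t)\ge(1-\xi)Z_0-Y-|Z'-z|-o(1)$. Divide by $Z_0=\xi\rho_k$ and use $\rho_k\ge\zeta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:constants}

The planned reward rates of all streams add up to at most $M$ at every moment. So the term $\xi$ in Lemma~\ref{lem:pool} costs at most $M\xi$ in total. The terms $X(t)$ cost at most $MN$ times the bound in that lemma. Together with Lemmas~\ref{lem:upper} and~\ref{lem:average}, this shows that our policy for the bounded system has value at least
\begin{equation}\label{eq:final}
\opt-O(\xi)-\Lambda^*\big(G^{-1/2}+\eta_3^{1/2}\big),
\end{equation}
where $\Lambda^*=\Lambda^*(\eta_1,R)$ is computable from $M,L,H,\xi,\eta_1$ and $R$.

It remains to specify $g$ and $F$ without circularity. Fix $\xi$, and consider any value of $\eta_1$.
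\begin{enumerate}
\item The value $\eta_1$ determines $\kappa$ and $k_0$. Together with $R$, it determines $N$, $\eta_2$, $\zeta$, the capacities and $\Lambda^*$.
\item For each $R$, let $g(R)$ be the least positive integer such that $G=(1+\xi)^{g(R)}$ satisfies $\Lambda^*G^{-1/2}\le\xi$. Lemma~\ref{lem:blocks} then gives a bound $R_{\max}$ that depends on $\eta_1$ but not on $\eta_3$.
\item Let $F(\eta_1)$ be a positive rational $\eta_3$ such that $\eta_3\le\eta_2$ and $\Lambda^*\eta_3^{1/2}\le\xi$ for every $R\le R_{\max}$.
\end{enumerate}
With these choices \eqref{eq:final} is $\opt-O(\xi)$. For $\xi$ small enough in terms of $M,L,H$ and $\delta$, it is at least $\opt-\delta$, as Lemma~\ref{lem:reduction} requires.

The algorithm sorts, rounds and splits the types, selects the two kinds of gaps by adding up masses, and solves one LP. The size of this LP is bounded by a computable function of $m$ and $\ep$. The output consists of the plan, the pools, and the rates used in a constant number of nested simulations. The running time is $f(m,\ep)\cdot|\cI|^{O(1)}$. \qed

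\section{Euclidean Matching Queues}\label{sec:euclid}

We now prove Theorem~\ref{thm:euclid}. We may assume that $\theta^*>0$. If $c^*=0$, matches between distinct locations contribute nothing to the throughput of a policy that attains the target. It then suffices to apply Theorem~\ref{thm:matching} at each location, with one customer type and unit rewards. So assume that $c^*>0$, and put
\[
\Delta=c^*/\theta^*,\qquad p_{\max}=\Delta/\ep,\qquad\theta_1=(1-\ep)^4\theta^* .
\]
At \emph{price} $p$, a match of cost $c$ has \emph{profit} $p-c$.

\begin{lemma}\label{lem:price}
Within the time bound of Theorem~\ref{thm:euclid}, we can compute a finite family of policies with the following property. For each $p\in[0,p_{\max}]$, a known member of the family has long-run average profit at least $p\theta_1-c^*$ at price $p$.
\end{lemma}
\begin{proof}
Move each customer type to a nearest point of a grid of side $\ep\Delta/d$, and merge the customer types at each grid point. Let $\tilde c_{ij}$ be the new distance, rounded up to a multiple of $\ep\Delta$, plus $\ep\Delta$. It lies between the true distance and the true distance plus $3\ep\Delta$.

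Round $p$ down to a multiple $\hat p$ of $\ep\Delta$. If $\hat p=0$, then $p\theta_1\le c^*$ and the policy that never matches is good enough. Otherwise keep the pairs with $\tilde c_{ij}<\hat p$ and give them reward $\hat p-\tilde c_{ij}$, which is at most their true profit. Simulating a policy that attains the target shows that the optimum of this reward instance is at least
\[
(\hat p-3\ep\Delta)\theta^*-c^*\ge p\theta^*-(1+4\ep)c^* .
\]

Let $S=d/\ep$. For $s\in\{0,\dots,S-1\}$, cut space into cubes at the coordinates in $\hat p\,(s+S\mathbb Z)$. A kept pair has length less than $\hat p$, so it is separated for at most $d$ of the $S$ shifts. By Fact~\ref{fact:restart}, the sum of the optima of the cubes, averaged over $s$, is therefore at least $1-\ep$ times the optimum of the reward instance.

Each cube contains at most $(d^2/\ep^3+1)^d$ customer types. Apply Theorem~\ref{thm:matching} to every nonempty cube of every shift. Our policy picks $s$ at random and runs the policies of its cubes side by side. Its average profit is at least
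\[
(1-\ep)^2\big(p\theta^*-(1+4\ep)c^*\big)^+\ge(1-\ep)^4\big(p\theta^*-(1+4\ep)c^*\big)\ge p\theta_1-c^* .
\]
There are only $1/\ep^2+1$ values of $\hat p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
We adjust the price by online gradient descent. Epoch $k=1,2,\dots$ has length $k$ and price $p_k$, with $p_1=0$. In epoch $k$ we ignore all earlier suppliers and run the policy of Lemma~\ref{lem:price} for $p_k$. Let $N_k$ be the number of matches, let $C_k$ be their cost, and put $u_k=N_k-\theta_1k$. Let $p_{k+1}$ be the point of $[0,p_{\max}]$ closest to $p_k-k^{-3/2}u_k$.

For any $p\in[0,p_{\max}]$,
\[
(p_{k+1}-p)^2\le(p_k-p)^2-2k^{-3/2}(p_k-p)u_k+k^{-3}u_k^2 .
\]
Since $N_k$ is at most the number of customers in the epoch, $\bE[u_k^2]=O(k^2)$, where the constant may depend on the instance. Multiply by $k^{3/2}/2$ and sum over the first $k^*$ epochs, whose total length we call $T$. This gives
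\begin{equation}\label{eq:ogd}
\bE\sum_k(p_k-p)u_k\le O\big((k^*)^{3/2}\big)=o(T).
\end{equation}
The family in Lemma~\ref{lem:price} is finite, so $\bE[p_kN_k-C_k\mid p_k]\ge k(p_k\theta_1-c^*)-o(k)$, uniformly in $p_k$. Summing this and using \eqref{eq:ogd}, we obtain
\[
\bE\sum_kC_k\le c^*T+p\cdot\bE\sum_ku_k+o(T).
\]
The choice $p=0$ shows that the cost is at most $c^*$. The choice $p=p_{\max}$, together with $C_k\ge0$, shows that the throughput is at least $\theta_1-c^*/p_{\max}\ge(1-5\ep)\theta^*$. An unfinished epoch changes both totals by $o(T)$. Rescaling $\ep$ completes the proof.
\end{proof}

\section{Concluding Remarks}

When the number of servers is constant, arbitrarily many queues on arbitrarily many time scales can be summarized by a linear program of constant size. This gives approximation schemes for stationary matching with few customer types and for Euclidean matching queues, in both cases with no restriction on the abandonment rates.

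Our bounds on the dependence on $\ep$ are far from practical. We do not know whether there is an FPTAS for a fixed number of customer types, as there is for a fixed number of queues with a common abandonment rate \cite{aas}. Our method also does not improve the approximation ratio for general networks in which both sides have many types.

\end{document}
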